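# Concavity of minimal $L^2$ integrals from Hörmander's estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Yuan proved that minimal $L^2$ integrals with a Lebesgue measurable gain are concave in a natural parameter. We give a short proof of their theorem in full generality. It uses Hörmander's classical estimate, with a weight that does not depend on the gain, and one real-variable fact: a measure that dominates its own exponential averages over the past has a nondecreasing density.

## 1. Introduction

### The theorem

Let $M$ be an $n$-dimensional complex manifold and $X\subset M$ a closed set such that $M\setminus X$ is Stein. Assume that $X$ is *negligible*: for each coordinate neighbourhood $V$, every $L^2$ holomorphic function on $V\setminus X$ extends holomorphically to $V$ with the same norm. As usual, $X$ contains no component of $M$, and plurisubharmonic (psh) functions are not identically $-\infty$ on any component. Extending the constant $1$ shows that $X$ is a null set.

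Let $\psi$ be psh on $M$, and let $\varphi$ be a measurable function such that $\Phi=\varphi+\psi$ is psh. Put
$$T=-\sup_M\psi\in[-\infty,\infty),\qquad D_t=\{\psi<-t\}.$$
Let $c$ be a *gain*, that is, a positive function on $(T,\infty)$ with the following properties.

* **(c1)** $\rho(t):=c(t)e^{-t}$ is nonincreasing.
* **(c2)** There is a closed set $E\subset\{\psi=-\infty\}$ such that $e^{-\varphi}c(-\psi)$ has a positive lower bound on each compact subset of $M\setminus E$.

For an $(n,0)$-form $F$, write $|F|^2=i^{n^2}F\wedge\bar F$ and
$$\|F\|_t^2=\int_{D_t}|F|^2e^{-\varphi}c(-\psi)=\int_{D_t}|F|^2e^{-\Phi}\rho(-\psi).$$

Let $Z_0\subset\{\psi=-\infty\}$, and let $f$ be a holomorphic $(n,0)$-form near $Z_0$. For $z\in Z_0$, let $\mathcal F_z\subset\mathcal O_z$ be an ideal containing the multiplier ideal $\mathcal I(\Phi)_z$, which consists of the germs $g$ with $|g|^2e^{-\Phi}$ integrable near $z$. Call a holomorphic $(n,0)$-form $F$ *admissible* if the coefficient of $F-f$ lies in $\mathcal F_z$ for every $z\in Z_0$. For $t\in[T,\infty)$, set
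$$G(t)=\inf\{\|F\|_t^2: F\text{ admissible on }D_t\},\qquad\inf\emptyset=\infty .$$

**Theorem** (Guan–Yuan [GY, Theorem 1.3]). *Suppose that $G(t)<\infty$ for some $t\in[T,\infty)$. Fix $T_1>T$ and put $h(t)=\int_{T_1}^t\rho(x)\,dx$. Then $G$ is finite on $(T,\infty)$, the function $G\circ h^{-1}$ is concave on $(h(T),h(\infty))$, and*
$$\lim_{t\downarrow T}G(t)=G(T),\qquad\lim_{t\to\infty}G(t)=0 .$$

The gain need not be continuous, $\rho$ need not be integrable, and $T=-\infty$ and $G(T)=\infty$ are allowed. In [GY], $E$ is also assumed to lie in an analytic set, and $Z_0$ to meet the zero set of $\mathcal I(\Phi)$. We do not use these two assumptions.

### Previous proofs

Guan [G1] discovered the concavity for $c\equiv1$. It was extended to smooth gains in [G2, GM], to measurable gains in [GY], and to weakly pseudoconvex Kähler manifolds in [GMY]. Xu and Zhou [XZ] proved a vector bundle version with $c\equiv1$.

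These proofs use the method of the optimal $L^2$ extension theorem [Bł, GZ]: a twisted $\bar\partial$-estimate whose auxiliary functions solve a nonlinear system of ODEs. The system depends on $c$, so a measurable gain must first be smoothed. To my knowledge, all existing proofs of the full theorem follow this route.

Some special cases and consequences have other proofs.

* Berndtsson–Lempert [BL] and Nguyen–Wang [NW] avoid the twist by using Berndtsson's convexity theorem. They obtain monotonicity statements and optimal extension, and [NW] also obtains sharp strong openness.
* Bao, Guan and Yuan [BGY, §1.3] observe that log-convexity of Bergman kernels gives the concavity in a one-point case. They also show that $-\log G$ is not convex in general.
* Takakura [T] derives sharp strong openness from a division theorem, which he proves by a twisted estimate.

### What is new

The new contribution is the proof. Previous proofs construct, for each gain, an extension with an optimal estimate for that gain. We show that this is unnecessary.

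Concavity means that the measure $\mu=-dG/\rho$ has a nondecreasing density. Hörmander's untwisted estimate, with the weight $e^{-\Phi-p\max(\psi+t,0)}$, shows that the density of $\mu$ at $t$ is at least
$$p\int_{(T,t]}e^{p(x-t)}\,d\mu(x).$$
This inequality says that the displayed exponential average is nondecreasing in $t$. Letting $p\to\infty$ proves the theorem.

| | Proof in [GY] | Proof here |
|---|---|---|
| $\bar\partial$-estimate | twisted | classical |
| Auxiliary functions | solutions of an ODE system depending on $c$ | a cutoff and a primitive, independent of $c$ |
| Smoothing of $c$ | needed | none |
| Successive limits of $\bar\partial$-solutions | six (§7.1 and Lemma 2.8) | one |
| Removal of singular sets | $X\setminus E$, then $E$ | $X$, in one step |

Several ingredients are borrowed. Cutting off the minimizer across a thin shell and using its orthogonality is Guan's idea [G1]. Weights of the above form appear in [B, BL, NW]. Lemma 1 is the standard compactness argument (compare [GY, Lemmas 2.6 and 2.7]). The comparison of measures in Step 2 of Section 4 is a form of Hardy's lemma. All of these steps are proved below.

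## 2. Quoted results

Besides textbook facts from real analysis, function theory and planar potential theory, we use three classical results.

**(A) Hörmander's estimate** ([H]; in this form, [D, Théorème 4.1]). Let $Y$ be a Stein manifold, $\phi$ a smooth strictly psh function on $Y$, and $\omega=i\partial\bar\partial\phi$. For every smooth $(n,0)$-form $v$ on $Y$ there is a holomorphic $(n,0)$-form $H$ with
$$\int_Y|H-v|^2e^{-\phi}\le\int_Y|\bar\partial v|_\omega^2\,e^{-\phi}\,dV_\omega .$$

**(B) Regularization** [FN, Theorem 5.5]. Every psh function on a Stein manifold is the limit of a decreasing sequence of smooth strictly psh functions.

**(C) Closedness of ideals** (Cartan; see [GR]). If holomorphic functions converge uniformly near $z$ and their germs lie in an ideal of $\mathcal O_z$, then so does the germ of the limit.

## 3. Three lemmas

**Lemma 1.** *The function $G$ is nonincreasing and right-continuous on $[T,\infty)$. If $G(t)<\infty$, the infimum is attained by a form $F$, and every admissible $H$ on $D_t$ satisfies*
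$$\|H\|_t^2=G(t)+\|H-F\|_t^2.\tag{1}$$

*Proof.* Monotonicity follows by restriction.

Let $t_j\ge t$ with $t_j\to t$, and let $F_j$ be admissible on $D_{t_j}$ with $\|F_j\|_{t_j}^2\to L<\infty$. Each compact subset of $D_t$ lies in $D_{t_j}$ for large $j$. By (c2) and the mean value inequality, the $F_j$ are locally uniformly bounded on $D_t\setminus E$.

At a point of $E$, choose centred coordinates $(z',z_n)$ such that $\psi\not\equiv-\infty$ on the $z_n$-axis near $0$. There $E$ meets the axis in a polar set. A polar set has zero length, so it misses some small circle $|z_n|=\delta$. Since $E$ is closed, it misses $\{|z'|\le\varepsilon,\ |z_n|=\delta\}$ for small $\varepsilon$. The maximum principle in $z_n$ then bounds the $F_j$ near this point too.

A subsequence therefore converges locally uniformly on $D_t$. Its limit $F$ is admissible by (C), and $\|F\|_t^2\le L$ by Fatou's lemma. Taking $t_j>t$ and $L=G(t+)$ gives right-continuity, which is trivial if $G(t+)=\infty$. Taking $t_j=t$ and $L=G(t)$ gives a minimizer.

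The form $F+\lambda(H-F)$ is admissible for all $\lambda\in\mathbb C$. If $\|H\|_t<\infty$, minimality gives $F\perp H-F$, which is (1). Otherwise both sides of (1) are infinite. ∎

The next lemma is our only use of the $\bar\partial$-equation. The gain does not appear in it. Write $x_+=\max(x,0)$ and $K(x)=(e^x+\sqrt x)^2$, so that $K(x)\to1$ as $x\downarrow0$.

**Lemma 2.** *Let $t\in\mathbb R$ and $p,B>0$. Let $F$ be a holomorphic $(n,0)$-form on $D_t$, extended by zero to $M$. Suppose that $F\in L^2_{\rm loc}(M)$ and*
$$I:=\int_{D_t\setminus D_{t+B}}|F|^2e^{-\Phi}<\infty .$$
*Then there is a holomorphic $(n,0)$-form $H$ on $M$ with*
$$\int_M|H-F|^2e^{-\Phi-p(\psi+t)_+}\le K(pB)\,\frac{I}{pB}.\tag{2}$$

*Proof.* Replacing $\psi$ by $\psi+t$, assume $t=0$. Choose a smooth nonincreasing function $\chi$, equal to $1$ near $[-\infty,-B]$ and to $0$ near $[0,\infty)$, with $|\chi'|\le e^{pB}/B$. This is possible because $e^{pB}>1$. Put $\kappa(x)=p\int_0^x(1-\chi)$. Then
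$$\kappa'\ge0,\qquad\kappa''=p|\chi'|,\qquad-pB\le\kappa(x)\le px_+ .\tag{3}$$

Exhaust $Y=M\setminus X$ by increasing Stein open sets $Y_k\Subset Y$. By (B), choose smooth strictly psh functions $\psi_j\downarrow\psi$ and $\Phi_k\downarrow\Phi$ on $Y$. For fixed $k$, since $F\in L^2(Y_k)$, dominated convergence gives
$$\lim_{j\to\infty}\int_{Y_k}|\chi'(\psi_j)|\,|F|^2e^{-\Phi_k}=\int_{Y_k}|\chi'(\psi)|\,|F|^2e^{-\Phi_k}\le\frac{e^{pB}I}{B}.$$
After passing to a subsequence of $(\psi_j)$, we may assume that the integral with $j=k$ is at most $e^{pB}I/B+1/k$.

The form $v_k=\chi(\psi_k)F$ is smooth on $Y$, because it vanishes near $\{\psi_k\ge0\}\supset Y\setminus D_0$. The function $\phi=\Phi_k+\kappa(\psi_k)$ is strictly psh, and by (3),
$$\omega=i\partial\bar\partial\phi\ \ge\ p|\chi'(\psi_k)|\,i\partial\psi_k\wedge\bar\partial\psi_k .$$
Equivalently, $p|\chi'(\psi_k)|\,|\bar\partial\psi_k|_\omega^2\le1$. Hence
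$$|\bar\partial v_k|_\omega^2\,dV_\omega=|\chi'(\psi_k)|^2\,|\bar\partial\psi_k|_\omega^2\,|F|^2\le\frac1p|\chi'(\psi_k)|\,|F|^2 .$$
Apply (A) on $Y_k$ and use the two bounds for $\kappa$ in (3). We get holomorphic forms $H_k$ with
$$\int_{Y_k}|H_k-v_k|^2e^{-\Phi_k-p(\psi_k)_+}\le\frac{e^{pB}}p\Big(\frac{e^{pB}I}{B}+\frac1k\Big).$$

The weights on the left are positive and continuous, and they increase to $w=e^{-\Phi-p\psi_+}$. Also $|v_k|^2\le|F|^2$. So the $H_k$ are bounded in $L^2_{\rm loc}(Y)$, and a subsequence converges locally uniformly to a holomorphic form $H$ on $Y$. Fatou's lemma gives
$$\int_Y|H-\chi(\psi)F|^2w\le\frac{e^{2pB}I}{pB}.$$
The form $F-\chi(\psi)F$ vanishes outside $D_0\setminus D_B$, so $\int_Y|F-\chi(\psi)F|^2w\le I$. The triangle inequality now gives (2) with $Y$ in place of $M$.

Finally, $w$ has a positive lower bound near every point of $M$. Thus $H=F+(H-F)$ is square integrable near every point of $X$, and it extends holomorphically across this negligible null set. ∎

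**Lemma 3.** *Let $\mu$ be a locally finite positive Borel measure on $(T,\infty)$. Suppose that for all $p>0$ and $t>T$,*
$$y_p(t):=p\int_{(T,t]}e^{p(x-t)}\,d\mu(x)\ \le\ \liminf_{B\downarrow0}\frac{\mu((t,t+B])}{B}.\tag{4}$$
*Then $d\mu=m(t)\,dt$ for a nondecreasing function $m\ge0$.*

*Proof.* By Lebesgue's differentiation theorem, the right side of (4) equals almost everywhere the density of the absolutely continuous part of $\mu$. Hence $0\le y_p\,dt\le\mu$ as measures. In particular, the $y_p$ are bounded in $L^1_{\rm loc}$ uniformly in $p$, and the nondecreasing function $e^{pt}y_p(t)$ is finite everywhere.

The distributional derivative of $e^{pt}y_p(t)$ is $pe^{pt}\mu$. Therefore
$$y_p'=p(\mu-y_p)\ge0 .$$
By the uniform $L^1_{\rm loc}$ bound, $\mu-y_p=y_p'/p$ tends to $0$ in distributions as $p\to\infty$. So $\mu'=\lim y_p'\ge0$. A distribution with nonnegative derivative is a nondecreasing function. ∎

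## 4. Proof of the theorem

The limit at $T$ is part of Lemma 1. If $F$ is admissible with $\|F\|_t<\infty$, then $G(s)\le\|F\|_s^2\to0$ as $s\to\infty$, because $\{\psi=-\infty\}$ is a null set. It remains to prove finiteness and concavity.

**Step 1: a competitor on all larger sublevel sets.** Fix $t>T$ with $G(t)<\infty$, and fix $p,B>0$. Let $F$ be the minimizer on $D_t$, extended by zero. It is locally square integrable on $M\setminus E$ by (c2), and it is holomorphic near $E\subset D_t$. So $F\in L^2_{\rm loc}(M)$.

Since $F$ is also admissible on $D_{t+B}$, condition (c1) shows that the integral $I$ of Lemma 2 satisfies
$$\rho(t+B)\,I\le\|F\|_t^2-\|F\|_{t+B}^2\le G(t)-G(t+B).\tag{5}$$

Let $H$ be given by Lemma 2, and put
$$d\sigma=|H-F|^2e^{-\Phi},\qquad\tau=\min(-\psi,t).$$
The left side of (2) is then $\int_Me^{p(\tau-t)}d\sigma$. In particular $\sigma(D_t)<\infty$. Since $\mathcal I(\Phi)_z\subset\mathcal F_z$ for $z\in Z_0\subset D_t$, the form $H$ is admissible.

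Let $T<s<t$. Then $D_s=\{\tau>s\}$, and $\rho(-\psi)\le\rho(\tau)$ there by (c1). Using (1) on $D_t$ and $F=0$ outside $D_t$, we get
$$G(s)-G(t)\le\|H\|_s^2-G(t)=\|H-F\|_s^2\le\int_{\{\tau>s\}}\rho(\tau)\,d\sigma .\tag{6}$$
On $\{\tau>s\}$ we have $\rho(\tau)\le\rho(s)e^{p(\tau-s)}$, so the last integral is finite by (2). Thus $G$ is finite on $(T,\infty)$, and this step applies to every $t>T$.

**Step 2: removing the gain.** The function $G$ is finite, nonincreasing and right-continuous on $(T,\infty)$, and $1/\rho$ is monotone and locally bounded. So $d\mu=-dG/\rho$ is a locally finite positive measure, and
$$G(a)-G(b)=\int_{(a,b]}\rho\,d\mu\qquad(T<a<b<\infty).\tag{7}$$
With $t,p,B$ as in Step 1, inequality (6) says that
$$\int_J\rho\,d\mu\le\int_{\{\tau\in J\}}\rho(\tau)\,d\sigma\tag{8}$$
for $J=(s,t]$ with $T<s<t$. Both sides are finite for these $J$. Taking monotone limits, we obtain (8) for every interval $J\subset(T,t]$ that contains $t$.

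By (c1), the function $g(x)=e^{p(x-t)}/\rho(x)$ is increasing on $(T,t]$. Each nonempty set $\{g>\lambda\}$ is therefore such an interval. Apply (8) to these sets and integrate over $\lambda>0$. By Tonelli's theorem, this multiplies the integrands by $g$ and $g(\tau)$, and the gain cancels:
$$\int_{(T,t]}e^{p(x-t)}\,d\mu(x)\le\int_Me^{p(\tau-t)}\,d\sigma .$$
Combining this with (2), (5) and (7), we get
$$y_p(t)\le K(pB)\,\frac{G(t)-G(t+B)}{B\,\rho(t+B)}\le K(pB)\,\frac{\rho(t+)}{\rho(t+B)}\cdot\frac{\mu((t,t+B])}{B}.$$
As $B\downarrow0$, both $K(pB)$ and $\rho(t+)/\rho(t+B)$ tend to $1$. This proves (4).

**Step 3: concavity.** By Lemma 3, $d\mu=m\,dt$ with $m$ nondecreasing. For $T<t_1<t_2<t_3$, formula (7) gives
$$\frac{G(t_2)-G(t_1)}{h(t_2)-h(t_1)}\ \ge\ -m(t_2)\ \ge\ \frac{G(t_3)-G(t_2)}{h(t_3)-h(t_2)} .$$
Since $h$ is continuous and strictly increasing, this is the concavity of $G\circ h^{-1}$ on $(h(T),h(\infty))$. ∎

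## 5. The optimal estimate as a consequence

The proof gives
$$G(t)=\int_t^\infty m(x)\rho(x)\,dx\qquad(t\ge T),$$
with $m\ge0$ nondecreasing. If $\int_T^\infty\rho<\infty$, the weighted mean $G(t)/\int_t^\infty\rho$ is therefore nondecreasing in $t$. So for every admissible $F$ on $D_t$ with $\|F\|_t<\infty$, there is an admissible $H$ on $D_T$ with
$$\|H\|_T^2\le\frac{\int_T^\infty c(x)e^{-x}\,dx}{\int_t^\infty c(x)e^{-x}\,dx}\;\|F\|_t^2 .$$
The constant is attained on the unit disc with $\psi=\Phi=\log|z|^2$, $Z_0=\{0\}$, $\mathcal F_0=(z)$ and $F=f=dz$, where $m\equiv2\pi$. This estimate is a known consequence of concavity (compare [XZ]). Here it follows from Hörmander's estimate, with no optimal extension theorem as input.

## References

[BGY] S. Bao, Q. Guan, Z. Yuan, *Concavity property of minimal $L^2$ integrals with Lebesgue measurable gain VIII: partial linearity and log-convexity*, arXiv:2307.07112.

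[B] B. Berndtsson, *The openness conjecture for plurisubharmonic functions*, arXiv:1305.5781.

[BL] B. Berndtsson, L. Lempert, *A proof of the Ohsawa–Takegoshi theorem with sharp estimates*, J. Math. Soc. Japan 68 (2016), 1461–1472.

[Bł] Z. Błocki, *Suita conjecture and the Ohsawa–Takegoshi extension theorem*, Invent. Math. 193 (2013), 149–158.

[D] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. (4) 15 (1982), 457–511.

[FN] J. E. Fornæss, R. Narasimhan, *The Levi problem on complex spaces with singularities*, Math. Ann. 248 (1980), 47–72.

[GR] H. Grauert, R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.

[G1] Q. Guan, *A sharp effectiveness result of Demailly's strong openness conjecture*, Adv. Math. 348 (2019), 51–80.

[G2] Q. Guan, *General concavity of minimal $L^2$ integrals related to multiplier ideal sheaves*, arXiv:1811.03261.

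[GM] Q. Guan, Z. Mi, *Concavity of minimal $L^2$ integrals related to multiplier ideal sheaves*, arXiv:2106.05089.

[GMY] Q. Guan, Z. Mi, Z. Yuan, *Concavity property of minimal $L^2$ integrals with Lebesgue measurable gain II*, arXiv:2211.00473.

[GY] Q. Guan, Z. Yuan, *Concavity property of minimal $L^2$ integrals with Lebesgue measurable gain*, arXiv:2209.03637.

[GZ] Q. Guan, X. Zhou, *A solution of an $L^2$ extension problem with an optimal estimate and applications*, Ann. of Math. 181 (2015), 1139–1208.

[H] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965), 89–152.

[NW] T. T. H. Nguyen, X. Wang, *A Hilbert bundle approach to the sharp strong openness theorem and the Ohsawa–Takegoshi extension theorem*, arXiv:2111.08422.

[T] M. Takakura, *A generalized $L^2$ division theorem and the strong openness property of multiplier ideal sheaves*, arXiv:2609.36420.

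[XZ] W. Xu, X. Zhou, *Optimal $L^2$ extensions of openness type*, arXiv:2202.04791.
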